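\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\act}{\mathfrak{a}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{A short proof that the Legendrian Hopf link has two Lagrangian fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thomson's theorem that the standard Legendrian Hopf link has exactly two embedded exact Lagrangian fillings, up to compactly supported Hamiltonian isotopy. The proof uses a single almost complex structure and only closed pseudoholomorphic spheres. The coarea formula and Stokes' theorem show that the spheres which meet a given filling are graphs near it. This replaces SFT compactness and the analysis of punctured curves. The graphs are then flattened by hand, and parallel transport carries the filling to a standard one.
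\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article gives a new proof of the classification, due to B.~Thomson \cite{Tho}, of the exact Lagrangian fillings of the standard Legendrian Hopf link. There are two steps. We first place a given filling inside a hypersurface foliated by symplectic spheres, obtained by an explicit deformation of the part of a pseudoholomorphic fibration that lies over an arc. We then slide the arc into the region where the fibration is a product. The two fillings correspond to the two sides on which the arc can pass the singular fiber.

\subsection{Scientific Context}
Eliashberg and Polterovich proved that the max-$tb$ unknot has a unique filling \cite{EP96}. For the Hopf link, two fillings were distinguished in \cite{EHK}, see also \cite{Pan}. That there are no others is the $A_1$ case of a conjecture of Casals \cite{Cas}, and it is the main result of \cite{Tho}.

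To our knowledge, the proof in \cite{Tho} is the only one so far. It closes the filling up to a torus in $\C P^2$ and stretches the neck, following Hind \cite{Hin}, Dimitroglou Rizell--Goodman--Ivrii \cite{DGI} and, most closely, Dimitroglou Rizell \cite{DR}. It needs SFT compactness for conics with tangency conditions, index and intersection theory for punctured curves, a smoothing procedure for broken conics, and conic fibrations for a path of almost complex structures. The related classification of Lagrangian cylinders in $T^*(\R\times S^1)$ in \cite{Wan} also builds on \cite{DR}.

We keep the plan of fibering the filling over an arc, but use none of these results. Our almost complex structure is stretched by a finite amount and in one direction only. We take no limit of it, never deform it, and do not need it to be generic. The inputs are the classical facts on closed pseudoholomorphic spheres listed in Section~\ref{sec:spheres}, and Smale's theorem on diffeomorphisms of the disk. The new ingredients are the length--area estimate of Lemma~\ref{lem:key} and the flattening in Section~\ref{sec:flatten}.

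Several other ideas are borrowed. Unknotting a Lagrangian by the characteristics of a hypersurface foliated by symplectic surfaces goes back to \cite{Eli,EP96}. Closing up the fibers to spheres and stretching along a Lagrangian cylinder appears in an argument of Eliashberg sketched in \cite[Section 2]{PS}. Our use of Stokes' theorem is a finite version of the way exactness excludes components of a building in \cite{Tho}. The rescaling in Section~\ref{sec:flatten} is in the spirit of Thurston's trick \cite{Thu}.

\subsection{Main Result}
We work in the completion $\C^2$ of the Darboux ball, with $\la=\frac12\sum(x_jdy_j-y_jdx_j)$ and $\omega=d\la$. The standard Legendrian Hopf link is
\[
\La_h=(P_-\cup P_+)\cap S^3,\qquad P_\pm=\{z_2=\pm\bar z_1\}.
\]
Any other pair of transverse Lagrangian planes, such as the pair $\{z_2=e^{\pm i\pi/4}\bar z_1\}$ underlying the model of \cite{Tho}, is taken to this one by a linear map preserving $\la$.

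A \emph{filling} is a properly embedded orientable Lagrangian surface $L\subset\C^2$, with $\la|_L$ exact, that agrees with $P_-\cup P_+$ outside a compact set. An \emph{isotopy of fillings} is a smooth family of fillings that is constant outside one compact set. Since $\la$ vanishes on $P_\pm$, a filling has an \emph{action} $\act(L)\in\R$, the integral of $\la$ along any path in $L$ from the end in $P_-$ to the end in $P_+$. Such paths exist by Lemma~\ref{lem:annulus}.

\begin{thm}[Thomson]\label{thm:main}
The link $\La_h$ has exactly two fillings of any prescribed action, up to compactly supported Hamiltonian isotopy. With no condition on the action, it has exactly two fillings up to isotopy of fillings.
\end{thm}

\begin{remark}
The action is not mentioned in \cite{Tho}, but it has to be fixed in the first statement. It takes all real values, and it is preserved by any compactly supported symplectomorphism $\phi$, because $\phi^*\la-\la$ has a primitive that is constant outside a ball. The common convention that the primitive of $\la|_L$ be constant at infinity is the case $\act=0$. Remark~\ref{rmk:ball} transfers that case to the compact ball.
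\end{remark}

\noindent{\bf Structure of the manuscript}.
\begin{itemize}
\item[(i)] Section~\ref{sec:prelim} introduces coordinates, the two standard fillings, and a fibration by pseudoholomorphic spheres.
\item[(ii)] Section~\ref{sec:compatible} contains the main argument. It chooses the almost complex structure and deforms the spheres through a given filling until they contain it.
\item[(iii)] Section~\ref{sec:isotopies} turns this into an isotopy of fillings and proves Theorem~\ref{thm:main}.
\end{itemize}

\section{Preliminary ingredients}\label{sec:prelim}

\subsection{Standard Coordinates}\label{sec:coords}
Let $S^1=\R/2\pi\Z$. The functions
\[
u=s+iq=\frac{z_1z_2}{|z_1|},\qquad \theta=\arg z_1,\qquad p=\tfrac12\big(|z_2|^2-|z_1|^2\big)
\]
identify $\{z_1\ne0\}$ with the subset $\{p<\frac12|u|^2\}$ of $\C\times(S^1\times\R)$, and
\[
\la=\tfrac12(s\,dq-q\,ds)-p\,d\theta,\qquad \omega=ds\wedge dq+d\theta\wedge dp .
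\]
Write $\gamma=S^1\times\{0\}$. Then $(P_-\cup P_+)\sm\{0\}=(\R\sm\{0\})\times\gamma$.

An \emph{arc} will always mean an embedding $\alpha:\R\to\C$ with $\alpha(s)=s$ for $|s|$ large. We use two standard consequences of Smale's theorem that $\mathrm{Diff}(D^2,\partial D^2)$ is contractible \cite{Sma,Gra}:
\begin{itemize}
\item[(S1)] the space of arcs is weakly contractible;
\item[(S2)] the space of unparametrized, embedded, non-contractible circles in $S^1\times\R$ is weakly contractible.
\end{itemize}
In a compact family of arcs, ``$|s|$ large'' is meant uniformly. By (S1) and isotopy extension, the arcs avoiding a point $x\in\C$ form two isotopy classes, according to the side of the arc on which $x$ lies.

\subsection{Standard Lagrangian Fillings}\label{sec:standard}
For an arc $\sigma$ avoiding $0$, the annulus $L_\sigma=\sigma\times\gamma$ is a filling. Isotopic arcs in $\C\sm\{0\}$ give isotopic fillings, so these \emph{standard fillings} lie in at most two isotopy classes.

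Far out on the positive end of any filling, we may replace the ray $\{q=0\}$ by the graph $\{q=\beta(s)\}$ of a compactly supported function. We call this \emph{adding a bump}. It preserves the isotopy class and changes the action by $-\int\beta\,ds$. Hence every isotopy class contains fillings of every action.

\subsection{Arbitrary Lagrangian Fillings}

\begin{lemma}\label{lem:annulus}
For every filling $L$, the coordinates $(s,\theta)$ on the two ends extend to a diffeomorphism $L\cong\R\times S^1$.
\end{lemma}

\begin{proof}
There are no closed exact Lagrangians in $\C^2$ \cite{Gro}, and the two components of $\La_h$ are linked. So $L$ is connected and $\chi(L)\le0$. Orient $L$, and let $\ell=\pm1$ be the linking number of $\La_h$ with the boundary orientation. The normal bundle of $L$ is $T^*L$, which gives the usual relation $-\chi(L)=tb(\La_h)$, cf.~\cite{Cha}. Since $tb(\La_h)=-2+2\ell$, we get $\ell=1$ and $\chi(L)=0$.

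Thus $L$ is an annulus, and up to an overall sign all fillings induce the same orientation on $\La_h$. Comparing with $L_\sigma$, we see that $L$ has an orientation equal to $ds\wedge d\theta$ on both ends. The coordinates therefore extend.
\end{proof}

In particular, once $\La_h$ is oriented as a positive Hopf link, each filling is an oriented filling in exactly one way.

\begin{lemma}\label{lem:ham}
Isotopic fillings with equal action are related by a compactly supported Hamiltonian isotopy.
\end{lemma}

\begin{proof}
Let $L_t$ be the isotopy. By adding to $L_t$ the bump $(\act(L_t)-\act(L_0))\beta$, where $\int\beta\,ds=1$, we make $\act(L_t)$ constant without changing $L_0$ or $L_1$. Parametrize $L_t$ by maps $\iota_t$ that are independent of $t$ outside a compact set, and put $V_t=\partial_t\iota_t$. Write $\iota_t^*\la=dk_t$, with $k_t=0$ on the negative end. Cartan's formula gives
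\[
\omega(V_t,d\iota_t(\cdot))=d\big(\partial_tk_t-\la(V_t)\big).
\]
The function in parentheses has compact support, because $k_t=\act(L_0)$ on the positive end. Extend it from $L_t$ to a compactly supported Hamiltonian on $\C^2$. Along $L_t$, the Hamiltonian vector field differs from $V_t$ by a vector tangent to $L_t$, so its flow carries $L_0$ to $L_t$.
\end{proof}

\subsection{The Two Standard Classes Are Distinct}
The following is known from \cite{EHK}. It is also a quick consequence of Chekanov's theorem on tori.

\begin{lemma}\label{lem:distinct}
If $\sigma$ and $\sigma'$ pass on opposite sides of $0$, then the fillings $L_\sigma$ and $L_{\sigma'}$ are not isotopic.
\end{lemma}

\begin{proof}
Otherwise, after adding a bump, Lemma~\ref{lem:ham} relates them by a Hamiltonian isotopy supported in a ball. Close up $\sigma$ and $\sigma'$ by the same path, far outside this ball. Since $z_1z_2=|u|u$ on $\{p=0\}$, we obtain two Hamiltonian isotopic tori of the form $\{|z_1|=|z_2|,\ z_1z_2\in c\}$. For one of them the simple closed curve $c$ encloses $0$, and for the other it does not. The first is Hamiltonian isotopic to a product torus and the second to a Chekanov torus, and these are not Hamiltonian isotopic to each other \cite{Che,EP97}; see also \cite[Section 3]{PS}.
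\end{proof}

\subsection{Pseudoholomorphic Spheres}\label{sec:spheres}
Fix $R>0$ and $\rho>\sqrt{2R}$. Let $X$ be the symplectic cut \cite{Ler} of $\{|p|\le R\}\subset\C^2$, obtained by collapsing the orbits of $(e^{it}z_1,e^{-it}z_2)$ in the boundary. The hypersurfaces $\{p=\pm R\}$ become properly embedded symplectic planes $S_\pm$, and
\[
X\sm(S_+\cup S_-)=\{|p|<R\}\subset\C^2 .
\]
The function $u$ identifies $S_-$ with $\C$. The set $K=\{|z_2|\le\rho\}\subset X$ is compact. The closure of its complement is the symplectic product $\{|u|\ge\rho\}\times S^2$, where $S^2$ is $S^1\times[-R,R]$ with each boundary circle collapsed. We call the spheres $\{u\}\times S^2$ with $|u|\geq\rho$ \emph{standard}. Their class is denoted by $F$ and their area by $A=4\pi R$.

The two coordinate axes become symplectic spheres that meet once, and $X$ deformation retracts onto their union. Their classes $E_\pm$ form a basis of $H_2(X)$ with $E_\pm\cdot S_\pm=1$ and $E_\pm\cdot S_\mp=0$. It follows that
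\[
F=E_++E_-,\qquad F\cdot E_\pm=0,\qquad E_\pm\cdot E_\pm=-1 .
\]

An $\omega$-compatible almost complex structure $J$ on $X$ is \emph{admissible} if $S_+$, $S_-$ and all standard spheres are $J$-holomorphic. We use the following classical facts, which hold for every compatible $J$ on a symplectic $4$-manifold; see \cite{Gro,HLS}, \cite[Chapters 2, 3, 5]{MS} or \cite[Chapter 2]{Wen}.
\begin{itemize}
\item[(J1)] Two $J$-curves with no common component have isolated intersections. Each contributes at least $1$ to the intersection number, and exactly $1$ only if it is transverse.
\item[(J2)] A simple $J$-sphere homologous to an embedded symplectic sphere is embedded.
\item[(J3)] A sequence of homologous $J$-spheres in a compact set has a subsequence converging to a finite union of $J$-spheres with the same total class, counted with multiplicities.
\item[(J4)] An embedded $J$-sphere of self-intersection $0$ has a neighborhood diffeomorphic to $D^2\times S^2$ in which every $\{pt\}\times S^2$ is a $J$-sphere.
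\end{itemize}
The usual argument of Gromov and McDuff \cite{Gro,McD} then gives a fibration.

\begin{prop}\label{prop:fibration}
Let $J$ be admissible. Each class $E_\pm$ contains exactly one $J$-sphere, and it is embedded. The union $Z$ of these two spheres meets $S_-=\C$ in one point $x$, with $|x|<\rho$. There is a smooth fiber bundle
\[
\pi:X\sm Z\longrightarrow\C\sm\{x\}
\]
whose fibers are $J$-spheres in the class $F$, and whose fiber over $u$ is $\{u\}\times S^2$ when $|u|\ge\rho$.
\end{prop}

\begin{proof}
By (J1), a nonconstant $J$-sphere has class $n_+E_++n_-E_-\neq0$ with $n_\pm\ge0$. It has intersection number zero with $F$, so it either covers a standard sphere or lies in the interior of $K$. Spheres in the primitive classes $E_\pm$ and $F$ are embedded by (J2). By (J1), each class $E_\pm$ contains at most one; let $Z$ be the union of those that exist. The spheres in the class $F$ are disjoint from each other and from $Z$.

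The union $U$ of the spheres in the class $F$ is nonempty, and it is open by (J4). A limit as in (J3) of such spheres is either another one, or the union of two spheres in the classes $E_+$ and $E_-$. So $U$ is closed in the connected set $X\sm Z$, and $U=X\sm Z$. Each sphere in $U$ meets $S_-$ once and transversely. By (J4), sending it to this point defines a smooth bundle $\pi:X\sm Z\to S_-\sm Z$.

If one of the classes $E_\pm$ had no $J$-sphere, then $U$ would be closed in $X$. Then $X$ would be a sphere bundle over $\C$, which contradicts $H_2(X)\cong\Z^2$.
\end{proof}

A \emph{tube} is a hypersurface $Q=\iota(\R\times S^2)\subset X$, where $\iota$ is an embedding, together with the family of spheres $F_s=\iota(\{s\}\times S^2)$. We require that
\begin{itemize}
\item each $F_s$ is symplectic and meets each of $S_\pm$ exactly once, transversely and positively;
\item for $|s|$ large, $F_s$ is the standard sphere over $u=s$.
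\end{itemize}
An \emph{isotopy of tubes} is a smooth family of tubes for which the last condition holds uniformly. For example, every arc $\alpha$ avoiding $x$ gives a tube $\pi^{-1}(\alpha)$, and isotopic arcs in $\C\sm\{x\}$ give isotopic tubes.

\section{A Tube Compatible with a Given Lagrangian Filling}\label{sec:compatible}

Fix a filling $L$. Choose $R>\max_L|p|$, so that $L\subset X\sm(S_+\cup S_-)$. Choose $\rho>\sqrt{2R}+1$ so large that $L$ and its parametrization from Lemma~\ref{lem:annulus} are standard on $\{|z_2|\ge\rho-1\}$. This section proves the following result.

\begin{thm}\label{thm:tube}
There are an admissible $J$ and an arc $\alpha$ avoiding $x$ such that the tube $\pi^{-1}(\alpha)$ is isotopic to a tube containing $L$.
\end{thm}

\subsection{Preliminaries}
By the relative form of Weinstein's neighborhood theorem, the coordinates $(u,\theta,p)$ extend from the ends of $L$ to coordinates on a neighborhood
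\[
N=\{|q|<\e,\ |p|<\e\}\quad\text{of}\quad L=\{q=p=0\},
\]
in which $\omega=ds\wedge dq+d\theta\wedge dp$. We take $\e<1$ so small that the chart extends beyond $\overline N$, that $\overline N$ misses $S_\pm$, and that the new coordinates agree with the old ones wherever $|z_2|\ge\rho$. \emph{Throughout this section, $u=s+iq$, $\theta$ and $p$ denote the new coordinates on $N$.} The form $\la+p\,d\theta+q\,ds$ is closed on $N$ and has period zero on the circles at the ends of $L$. Hence
\begin{equation}\label{eq:period}
\oint\la=-\oint(p\,d\theta+q\,ds)\qquad\text{for every loop in }N.
\end{equation}

Now choose $\tau\ge1$ so large that
\begin{equation}\label{eq:delta}
\delta:=\frac{A}{\e\sqrt\tau}<\frac{\e}{20}.
\end{equation}
On $\overline N$, let $J$ be the complex structure with holomorphic coordinates
\[
u=s+iq,\qquad w=\theta+i\tau p .
\]
It is compatible with $\omega$, and the associated metric is
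\begin{equation}\label{eq:metric}
ds^2+dq^2+\tau^{-1}d\theta^2+\tau\,dp^2 .
\end{equation}
Extend $J$ as a product over $\{|u|\ge\rho\}\times S^2$, then along $S_\pm$ so that it preserves $TS_\pm$, and then over the rest of $X$. This admissible $J$ is the only almost complex structure that we will use.

\subsection{A Length--Area Estimate}
In the metric \eqref{eq:metric}, the neighborhood $N$ is very long in the $p$-direction. On the other hand, the area of a $J$-sphere is its symplectic area, which does not depend on $\tau$. We will see that this forces $q$ to be almost constant along the spheres near $L$. Put
\[
B=\{|q|<2\delta,\ |p|<\e/2\}\subset N .
\]

\begin{lemma}\label{lem:key}
Let $C$ be a $J$-sphere in one of the classes $F,E_+,E_-$, and suppose that $C$ meets $L$. Then $[C]=F$, we have $|q|\le\delta$ on $C\cap B$, and $w$ maps $C\cap B$ properly onto the annulus $\{|p|<\e/2\}$.
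\end{lemma}

\begin{proof}
The complex curve $\Sigma=C\cap N$ has area at most $A$.

\smallskip
\emph{Step 1: the set $V$ of values of $q$ on $\Sigma\cap\{|p|\le\e/2\}$ has measure at most $\delta$.}
Let $h\in V$ be a regular value of $q|_\Sigma$. Consider a component of $\Sigma\cap\{q=h\}$ that contains a point with $|p|\le\e/2$. Since $s+iq$ is holomorphic and has nonzero derivative there, the real-valued function $s$ is strictly monotone along this component. So the component is not a circle, and both of its ends leave every compact subset of $N$. As $C$ is compact and $q=h$ is fixed, $|p|\to\e$ along both ends. By \eqref{eq:metric}, the component has length at least $\e\sqrt\tau$. Sard's theorem and the coarea formula give
\[
\e\sqrt\tau\,|V|\le\int\length(\Sigma\cap\{q=h\})\,dh=\int_\Sigma|\nabla q|\le A ,
\]
that is, $|V|\le\delta$.

\smallskip
\emph{Step 2: cutting $C$ along short circles.}
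By Step 1, we can choose $h_-\in(-4\delta,-2\delta)$ and $h_+\in(2\delta,4\delta)$ outside $V$. Set
\[
\Sigma'=\Sigma\cap\{h_-<q<h_+,\ |p|<\e/2\}.
\]
This is nonempty because $C$ meets $L$. By the choice of $h_\pm$, the holomorphic map $w:\Sigma'\to\{|p|<\e/2\}$ is proper. It is not constant on any component, since that component would be a closed complex curve in the $u$-plane. So each component of $\Sigma'$ is a branched cover of the annulus.

The coarea formula also gives
\[
\int\length(\Sigma\cap\{p=p_0\})\,dp_0=\int_\Sigma|\nabla p|\le A/\sqrt\tau=\e\delta .
\]
Hence $p|_\Sigma$ has a regular value $p_0$ with $|p_0|<\e/8$ for which $\Gamma=\Sigma'\cap\{p=p_0\}$ has length at most $5\delta$. The curve $\Gamma$ is a finite disjoint union of circles, with at least one in each component of $\Sigma'$. Each of them covers the $\theta$-circle.

\smallskip
\emph{Step 3: every component $\Omega$ of $C\sm\Gamma$ meets $S_+\cup S_-$.}
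As $C$ is a sphere, $\Omega$ lies on only one side of each of its boundary circles. Let $m\ge1$ be the total number of sheets of $\partial\Omega$ over the $\theta$-circle. The set $\Omega\cap\Sigma'$ consists of branched covers of the annuli $\{p_0<p<\e/2\}$ and $\{-\e/2<p<p_0\}$, whose degrees add up to $m$. Since $ds\wedge dq\ge0$ on $\Sigma$, we obtain
\[
\area(\Omega)\ge\int_{\Omega\cap\Sigma'}d\theta\wedge dp\ge2\pi m\cdot\frac{3\e}{8}.
\]
If $\Omega$ missed $S_+\cup S_-$, it would lie in $\C^2$. Stokes' theorem and \eqref{eq:period} would then give
\[
\area(\Omega)=-\int_{\partial\Omega}(p\,d\theta+q\,ds)\le2\pi m\cdot\frac\e8+4\delta\cdot5\delta .
\]
Together these imply $\pi\e/2\le20\delta^2$, contradicting \eqref{eq:delta}.

\smallskip
\emph{Step 4: conclusion.}
If $\Gamma$ has $n\ge1$ circles, then $C\sm\Gamma$ has $n+1$ components. The sphere $C$ meets $S_+\cup S_-$ in two points if $[C]=F$, and in one point if $[C]=E_\pm$. Step 3 therefore forces $[C]=F$ and $n=1$, so $\Sigma'$ is connected. Thus $q(\Sigma')$ is an interval that contains $0$ and lies in $V$. By Step 1, $|q|\le\delta$ on $\Sigma'$, and so $C\cap B=\Sigma'$.
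\end{proof}

In particular, $L$ is disjoint from the singular fiber $Z$. For $s\in\R$, let $F_s$ be the fiber of $\pi$ through the point $(u,w)=(s,0)$ of $L$, and let $\alpha(s)=\pi(F_s)$.

\begin{lemma}\label{lem:graphs}
The map $\alpha$ is an arc avoiding $x$. Each $F_s\cap B$ is the graph $\{u=g_s(w)\}$ of a holomorphic function on $\{|p|<\e/2\}$, depending smoothly on $s$, and:
\begin{enumerate}
\item for each $w$, the map $s\mapsto g_s(w)$ is an arc, and $g_s\equiv s$ for $|s|\ge\rho$;
\item $|\operatorname{Im}g_s|\le\delta$;
\item $|g_s'|\le1$ on $\{|p|\le\e/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $w$ on $F_s\cap B$ is the intersection number of $F_s$ with the strip $B\cap\{w=0\}$. By Lemma~\ref{lem:key}, the intersection points stay away from the edges of the strip, so the degree does not depend on $s$. It equals $1$ for $|s|\ge\rho$, where $F_s$ is standard. So every $F_s\cap B$ is a graph, and (2) holds.

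Thus $F_s$ meets the strip only at $(s,0)$, and transversely. It follows that $\alpha$ is an injective immersion, and hence an arc. The identity $\pi(g_s(w),w)=\alpha(s)$ now gives both (1) and, by the implicit function theorem, smoothness in $s$.

Finally, lift $g_s$ to the strip $\{|\operatorname{Im}w|<\tau\e/2\}\subset\C$. A point with $|p|\le\e/4$ is the center of a disk of radius $\tau\e/4$ in this strip. At such a point, the gradient estimate for the bounded harmonic function $\operatorname{Im}g_s$ gives $|g_s'|\le2\delta/(\tau\e/4)<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tube}}\label{sec:flatten}
The tube $\pi^{-1}(\alpha)$ meets $B$ exactly in the graphs of the functions $g_s=a+ib$. We deform these functions over $\{|p|<\e/4\}$, keeping them fixed for $|s|$ large. This is an isotopy of tubes provided that
\begin{itemize}
\item[(a)] the graphs stay in $B$;
\item[(b)] for each $w$, the deformed map $s\mapsto g_s(w)$ remains an arc;
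\item[(c)] $\omega$ restricts to a positive multiple of $d\theta\wedge dp$ on each graph.
\end{itemize}
The idea is to first squeeze the imaginary parts towards zero. After that, any prescribed deformation through arcs satisfies (a) and (c).

By (S1), there is a smooth family of arcs $s\mapsto G_r(w,s)$, for $r\in[0,1]$ and $|p|\le\e/4$, with $G_0(w,s)=g_s(w)$ and $G_1(w,s)=s$. Take a smooth function $\chi:\R\to[0,1]$ supported in $(-\e/8,\e/8)$ with $\chi(0)=1$, and write
\[
G_{t\chi(p)}(w,s)=a_t+ib_t,\qquad t\in[0,1].
\]
For fixed $t$ and $s$, we regard $a_t$ and $b_t$ as functions of $(\theta,p)$. Since $b_t=0$ for $|s|$ large, compactness gives a constant $\kappa_0\in(0,1)$ such that
\begin{equation}\label{eq:kappa}
\kappa_0|b_t|<2\delta,\qquad \kappa_0\,\big|\partial_\theta a_t\,\partial_pb_t-\partial_pa_t\,\partial_\theta b_t\big|<1
\end{equation}
for all $t,s,w$. Finally, choose a smooth function $\kappa:[-\e/4,\e/4]\to[\kappa_0,1]$ that equals $1$ near the endpoints, equals $\kappa_0$ on $[-\e/8,\e/8]$, and satisfies $|\kappa'|\le10/\e$.

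\smallskip
\emph{Squeezing.} For $t\in[0,1]$, put $k=1-t+t\kappa(p)$ and replace $a+ib$ by $a+ikb$. Conditions (a) and (b) are clear. On the new graph,
\[
\omega=d\theta\wedge dp+da\wedge d(kb)=\big(1+k\tau|g_s'|^2+k'b\,\partial_\theta a\big)\,d\theta\wedge dp .
\]
By Lemma~\ref{lem:graphs} and \eqref{eq:delta}, we have $|k'b\,\partial_\theta a|\le10\delta/\e<1$. So (c) holds.

\smallskip
\emph{Flattening.} Over $\{|p|\le\e/8\}$, the functions are now $a+i\kappa_0b$. For $t\in[0,1]$, replace them there by $a_t+i\kappa_0b_t$. Condition (b) holds by the choice of $G$. On the new graph $\omega=d\theta\wedge dp+\kappa_0\,da_t\wedge db_t$, so (a) and (c) follow from \eqref{eq:kappa}.

\smallskip
At the end of the flattening, the function with index $s$ equals $s$ along $\{p=0\}$. The final tube therefore contains $\{q=p=0\}=L$. \qed

\section{Hamiltonian Isotopies for Fillings in Tubes}\label{sec:isotopies}

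We keep $L$, $J$ and $\alpha$ as in Theorem~\ref{thm:tube}. We first move the tube containing $L$ to a product tube. We then carry $L$ along by parallel transport, and finally correct its positive end.

\subsection{Sliding to a Standard Tube}

\begin{lemma}\label{lem:slide}
There are an arc $\sigma$ avoiding $0$ and an isotopy of tubes $Q_t$ with $L\subset Q_0$ and $L_\sigma\subset Q_1$, such that all spheres of all $Q_t$ are $\omega$-orthogonal to $S_+$ and $S_-$.
\end{lemma}

\begin{proof}
Since $|x|<\rho$, the arc $\alpha$ is isotopic in $\C\sm\{x\}$ to an arc $\sigma\subset\{|u|>\rho\}$, which passes either above or below the disk of radius $\rho$. Then $\pi^{-1}(\sigma)=\sigma\times S^2$ contains $L_\sigma$. Together with Theorem~\ref{thm:tube}, this gives an isotopy $Q_t$ with $L\subset Q_0$ and $L_\sigma\subset Q_1$.

Orthogonality is arranged by a local modification near $S=S_\pm$, away from $L$ and $L_\sigma$; compare \cite[Lemma 2.3]{Gom} and \cite[Theorem 4.6]{DR}. Since $S$ is a plane, it has a tubular neighborhood $S\times D^2$, with coordinates $(\zeta,v)$. Choose it so that the disks $\{\zeta\}\times D^2$ are $\omega$-orthogonal to $S$ and positively oriented at $v=0$, and lie in standard spheres for $\zeta$ outside a compact set.

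After shrinking $D^2$, the spheres of $Q_t$ meet this neighborhood in graphs $\zeta=f_{t,s}(v)$. These are constant for $|s|$ large, so only a compact set of parameters $(t,s)$ matters. At $v=0$, the form $\omega$ restricts on such a graph to $(\mu+\nu)\,dv_1\wedge dv_2$, where $\mu>0$ is the contribution of the disk and $\nu$ is that of $f_{t,s}^*(\omega|_S)$. The sphere is symplectic and meets $S$ positively, so $\mu+\nu>0$.

Given small $r,\eta>0$, choose a smooth function $\varphi$ on $[0,\infty)$ that vanishes near $0$, equals the identity on $[r,\infty)$, and satisfies $0\le\varphi(y)\le y$ and $0\le\varphi'\le1+\eta$. Put $\Phi(v)=\varphi(|v|)\,v/|v|$, and replace $f_{t,s}$ by $f_{t,s}\circ\Phi$. For fixed $t$ and $v$, the map $s\mapsto f_{t,s}(\Phi(v))$ is still an embedding. On the new graph over $\{|v|\le r\}$,
\[
\omega=\big(\mu+\nu\det D\Phi+O(r)\big)\,dv_1\wedge dv_2,\qquad 0\le\det D\Phi\le1+\eta .
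\]
The error term is uniform because $|D\Phi|\le1+\eta$. As $\mu$ and $\mu+\nu$ are positive, this form is positive for small $r$ and $\eta$. We obtain an isotopy of tubes whose spheres coincide with disks $\{\zeta\}\times D^2$ near $S$.
\end{proof}

\subsection{Parallel Transport}
We return to the coordinates of Section~\ref{sec:coords}.

\begin{lemma}\label{lem:transport}
The fillings $L$ and $L_\sigma$ are isotopic.
\end{lemma}

\begin{proof}
The kernel of $\omega|_{Q_t}$ is a line field transverse to the spheres of $Q_t$. Since the spheres are compact, each of its leaves, or \emph{characteristics}, crosses every sphere exactly once. For $|s|$ large, the kernel is spanned by $\partial_s$. By the orthogonality in Lemma~\ref{lem:slide}, the two curves $Q_t\cap S_\pm$ are characteristics.

Let $L_t'$ be the union of the characteristics through $\{s\}\times\gamma$ for $s\ll0$. These are embedded Lagrangian annuli that depend smoothly on $t$. They miss $S_\pm$, so they lie in $\C^2$. A Lagrangian surface contained in $Q_t$ is tangent to the kernel of $\omega|_{Q_t}$, and therefore $L_0'=L$ and $L_1'=L_\sigma$. The negative end of $L_t'$ is standard. Its positive end is $[s_1,\infty)\times\gamma_t$, for a fixed $s_1$ and a family of embedded circles $\gamma_t\subset S^1\times\R$ with $\gamma_0=\gamma_1=\gamma$. Stokes' theorem on $L_t'$ gives $\int_{\gamma_t}p\,d\theta=0$. In particular, $\gamma_t$ does not bound a disk.

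We make the positive end standard by a Lagrangian suspension, cf.~\cite[Section 3.1]{Pol}. By (S2), there is a smooth family of embedded non-contractible circles $\gamma_{t,r}$, for $t\in[0,1]$ and $r\in\R$, such that
\[
\gamma_{t,r}=\gamma_t\ \text{ if } r\le0,\qquad \gamma_{t,r}=\gamma\ \text{ if } r\ge1\text{ or }t\in\{0,1\}.
\]
After translating each circle in the $p$-direction, we may also assume that $\int_{\gamma_{t,r}}p\,d\theta=0$. Choose smooth parametrizations $c=c_{t,r}(\vartheta)$, $\vartheta\in S^1$. Let $H_{t,r}:S^1\to\R$ be the function of mean zero with
\[
\partial_\vartheta H_{t,r}=(d\theta\wedge dp)(\partial_\vartheta c,\partial_rc).
\]
It exists because the right side has integral $\partial_r\int_{\gamma_{t,r}}p\,d\theta=0$. It vanishes wherever the circle $\gamma_{t,r}$ is independent of $r$. For any $s_2$, this equation says that the embedding
\[
(r,\vartheta)\longmapsto\big(s_2+r+iH_{t,r}(\vartheta),\ c_{t,r}(\vartheta)\big)\in\C\times(S^1\times\R)
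\]
is Lagrangian.

Take $s_2>s_1$ large. Then, for all $t$, the part $r\ge0$ of this annulus lies in the chart $\{p<\frac12|u|^2\}$ and meets $L_t'$ only within $[s_2,\infty)\times\gamma_t$. Substitute it for $[s_2,\infty)\times\gamma_t$. We obtain embedded Lagrangian annuli $L_t$ that agree with $P_-\cup P_+$ outside a fixed compact set, with $L_0=L$ and $L_1=L_\sigma$. They are exact, since $H_1(L_t)$ is generated by a circle in $P_-$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:transport}, every filling is isotopic to a standard one. By Section~\ref{sec:standard} and Lemma~\ref{lem:distinct}, the standard fillings form exactly two isotopy classes, and each class contains fillings of every action. By Lemma~\ref{lem:ham}, two fillings of the same action are isotopic if and only if they are related by a compactly supported Hamiltonian isotopy.
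\end{proof}

\begin{remark}\label{rmk:ball}
Suppose that $L_0$ and $L_1$ have action zero, agree with $P_-\cup P_+$ outside a compact subset of the open unit ball, and are related by a compactly supported Hamiltonian isotopy $L_t$ in $\C^2$. For small $c>0$, shrink $L_0$ radially to $cL_0$, follow $cL_t$, and expand $cL_1$ to $L_1$. This isotopy has action zero throughout and is constant outside a compact subset of the open ball. The Hamiltonian in the proof of Lemma~\ref{lem:ham} can then be taken with support in the open ball. So the classification also holds in $B^4$, relative to a neighborhood of the boundary.
\end{remark}

\end{document}
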